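\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eop}{\hfill$\Box$\bigskip}

\begin{document}

\title{Weyl Dimension Formulas for All Root Systems \\ and Related Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunkl proved an analogue of the Weyl dimension formula for non-symmetric
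Jack polynomials antisymmetrized over a Young subgroup. We extend it in two
directions. First, there is a closed product formula for every irreducible
root system, reduced or not, with independent parameters, and for every
linear character of every finite parabolic subgroup of the affine Weyl
group. Second, for reduced systems with equal parameters, the alternating
character can be replaced by the Springer representation of an arbitrary
nilpotent orbit $\calO$. The product of roots then becomes an extended
Joseph polynomial, and the normalizing constant is
$\prod_\nu(1+k/\nu)^{m(\nu)}$. Here $m(\nu)$ is the codimension, among the
homogeneous characteristic polynomials of slope $\nu$, of those attained on
$\calO+t\g[[t]]$. The last section evaluates the Macdonald-Mehta integral
with the square of a subgroup discriminant or of a Joseph polynomial
inserted. The zero orbit gives Opdam's product, and type $A$ gives Dunkl's
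constant.
\end{abstract}

\section{Introduction}

Every root system carries a Calogero-Sutherland model with exchange terms.
For a reduced system $R$ with parameters $k_\alpha\geq0$ the Hamiltonian is
\begin{equation}
\mathcal{H}=-\Delta+\sum_{\alpha\in R_+}
\frac{|\alpha|^2\,k_\alpha(k_\alpha-s_\alpha)}{4\sin^2(\frac12(\alpha,\phi))}.
\end{equation}
Its eigenfunctions are the ground state times the non-symmetric Jacobi
polynomials $E_\eta(x)$ of Opdam \cite{O2}, taken at $x=\sqrt{-1}\,\phi$. In
type $A$ these are the non-symmetric Jack polynomials, and $x=0$ is the
point at which all particles coincide. A polynomial of nontrivial symmetry
type vanishes there, and we ask for its first Taylor coefficient. For the
alternating type and $k=0$ the answer is Weyl's dimension formula.

Dunkl (\cite{D3}, Theorem 4.14 and Corollary 4.19) solved the problem for
polynomials alternating under $S_{m_1}\times\cdots\times S_{m_t}\subset
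S_n$. The answer is $E_\eta(0)$ times a product of shifted differences of
eigenvalues, divided by the constant
\begin{equation}\label{dunkl}
(nk+1)_\kappa\prod_s m_s!,\qquad
\kappa=(m_1-1,\ldots,1,0,\ldots,m_t-1,\ldots,1,0)^+ .
\end{equation}
This constant is closely tied to the integrals of Dunkl and Hanlon
\cite{DH}. Forrester, McAnally and Nikoyalevsky \cite{FMN} found a simpler
operator for the same purpose. They announced that their method extends to
parabolic subgroups for reduced root systems, but evaluated the constant
only in type $A$, and we know of no later evaluation. For the alternating
character of the whole Weyl group the constant is due to Opdam \cite{O1};
see also Etingof \cite{E}. Orthogonality and norms of Macdonald polynomials
with parabolic symmetry are treated by Schl\"osser \cite{Sc}.

Section 2 collects the facts needed about $E_\eta$, and shows that the
constant in any formula of this kind can be read off from one lattice point.

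Section 3 gives a closed product formula (Theorem \ref{A}) for all
irreducible root systems, all parameters, all finite parabolic subgroups of
the affine Weyl group, and all their linear characters. The operator is that
of \cite{FMN}, and so is the idea of testing it on one polynomial. The new
point is the choice of this polynomial, since outside type $A$ the staircase
$\kappa$ need not have a counterpart in the weight lattice.

In type $A$ every irreducible representation of the Weyl group is generated
by the discriminant of a parabolic subgroup. This is false in general, and
the natural larger family is indexed by the nilpotent orbits $\calO$ of the
Lie algebra. Section 4 contains the main result (Theorem \ref{B}): for equal
parameters and every $\calO$,
\begin{equation}
(p(\partial)E_\eta)(0)=
\frac{E_\eta(0)\,q(\tilde\eta)}{\prod_{0<\nu<1}(1+k/\nu)^{m_\calO(\nu)}} .
\end{equation}
Here $p$ is any Joseph polynomial of $\calO$, $q$ is its extended version,
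and $\tilde\eta$ is the spectral vector. The exponents $m_\calO(\nu)$ are
codimensions of certain varieties of characteristic polynomials.

Section 5 derives norms and Gaussian integrals, works out examples, and
describes the cases that are left open.

\subsubsection*{Notations Used Throughout}

\begin{itemize}
\item $R$ is an irreducible root system, possibly non-reduced, spanning a
Euclidean space $V$ of dimension $r$; $R_+$ is a positive system with simple
roots $\alpha_i$; $W$ is the Weyl group; $P$ and $Q$ are the weight and root
lattices; $\alpha^\vee=2\alpha/|\alpha|^2$;
\item $R^0=\{\alpha\in R:\alpha/2\notin R\}$, and $\theta$ is the highest
short root of $R^0$;
\item $k_\alpha\geq 0$ is $W$-invariant, $k_\alpha=0$ for $\alpha\notin R$,
and $\rho_k=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$;
\item an affine root is a function $a(\lambda)=(\lambda,\alpha^\vee)+j$ with
$\alpha=\alpha_a\in R^0$ and $j\in\Z$; its reflection is
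$s_a\lambda=\lambda-a(\lambda)\alpha$; $k_a=k_\alpha+2k_{2\alpha}$ for even
$j$, and $k_a=k_\alpha$ for odd $j$;
\item the simple affine roots are $a_i=(\cdot,\alpha_i^\vee)$ for $1\leq
i\leq r$ and $a_0=1-(\cdot,\theta^\vee)$; $s_i=s_{a_i}$ and $k_i=k_{a_i}$;
the $s_i$ generate $W_{\rm aff}=W\ltimes Q$;
\item $C$ is the open alcove where all $a_i$ are positive, and $a>0$ means
that $a$ is positive on $C$;
\item $e^\mu(x)=\exp(\mu,x)$; the group $W_{\rm aff}$ acts on functions of
$x$, with $W$ acting as usual and translation by $\mu$ acting as
multiplication by $e^\mu$; thus $we^\mu=e^{w\mu}$ and $(wf)(0)=f(0)$;
\item for a polynomial $q$ on $V$, the operator $q(\partial)$ is obtained by
replacing $(\cdot,\xi)$ by $\partial_\xi$, and likewise for other commuting
families of operators;
\item $\nabla_iq=(q-q\circ s_i)/a_i$ and
$\sigma_iq=q-(a_i+k_i)\nabla_iq$, for $0\leq i\leq r$;
\item $f$ denotes a function analytic near $x=0$.
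\end{itemize}

\section{Background}

Put $B_\alpha=(1-e^{-\alpha})^{-1}(1-s_\alpha)$. The operators of Cherednik
\cite{C1} and of Dunkl \cite{D1} are, for $\xi\in V$,
$$
D_\xi=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha(\alpha,\xi)(B_\alpha-\tfrac12),
\qquad
T_\xi=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\frac{(\alpha,\xi)}{(\alpha,x)}(1-s_\alpha).
$$
Each of the two families is commutative. On real polynomials the form
$[p,p']_k=(p(T)p')(0)$ is positive-definite \cite{D2}. For a polynomial $q$
define
$$
\ell_q(f):=(q(D)f)(0).
$$
If $f$ vanishes at $0$ to order at least $d$, with term $f_d$ of degree $d$,
then $D_\xi f-T_\xi f_d$ also vanishes to order at least $d$. So if $q$ has
degree $d$ and top part $q_d$, then for such $f$
\begin{equation}\label{top}
\ell_q(f)=[q_d,f_d]_k .
\end{equation}
In particular $\ell_q(f)$ depends only on the Taylor polynomial of $f$ of
degree $d$.

\begin{lemma}\label{hecke}
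For $0\leq i\leq r$, $\ \ell_q(s_if)=\ell_{\sigma_iq}(f)$.
\end{lemma}

{\em Proof.} Since $\sigma_iq=q\circ s_i-k_i\nabla_iq$, it is enough to
evaluate at $0$ the relation
$$
q(D)s_i=s_i(q\circ s_i)(D)-k_i(\nabla_iq)(D).
$$
By the product rule for $\nabla_i$, this relation follows from the case
$q=(\cdot,\xi)$. For $i\geq1$ that case is the graded Hecke algebra relation
(\cite{C1}, \cite{O2}). For $i=0$ it is also known (\cite{C2}, \cite{Sa}),
and we check it so as to include non-reduced $R$.

Here $s_0=e^\theta s_\theta$, and $(\theta,\alpha^\vee)\in\{0,1\}$ for
$\alpha\in R_+\setminus\{\theta\}$. The operator
$s_\theta D_{s_\theta\xi}s_\theta$ is obtained from $D_\xi$ by changing
$B_\alpha$ to $B_\alpha+s_\alpha$ whenever $(\theta,\alpha^\vee)>0$.
Conjugation by $e^\theta$ sends $\partial_\xi$ to
$\partial_\xi-(\theta,\xi)$. It fixes $B_\alpha$ if
$(\theta,\alpha^\vee)=0$, sends $B_\alpha+s_\alpha$ to $B_\alpha$ if
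$(\theta,\alpha^\vee)=1$, and sends $B_\theta+s_\theta$ to $B_\theta-s_0$.
Thus $s_0D_{s_\theta\xi}s_0=D_\xi-(\theta,\xi)-k_0(\theta,\xi)s_0$, as
required. \eop

For $\mu\in P$ let $\tilde\mu=\mu+\frac12\sum_{\alpha\in R_+}\pm
k_\alpha\alpha$, where the sign is $+$ exactly when $(\mu,\alpha^\vee)>0$.
The polynomial $E_\mu$ is a combination of exponentials $e^\eta$, $\eta\in
P$, in which $e^\mu$ has coefficient $1$, and it satisfies
$q(D)E_\mu=q(\tilde\mu)E_\mu$ \cite{O2}. It is given by the following
recursion (\cite{C2}, \cite{Sa}). If $\mu\in\overline C$, then
$E_\mu=e^\mu$. If $a_i(\mu)>0$, then $\widetilde{s_i\mu}=s_i\tilde\mu$ and
\begin{equation}\label{rec}
E_{s_i\mu}=\left(s_i+\frac{k_i}{a_i(\tilde\mu)}\right)E_\mu .
\end{equation}
Setting $x=0$ and using induction gives Opdam's evaluation in the form
\begin{equation}\label{eval}
E_\mu(0)=\prod_{a>0,\ a(\mu)<0}\left(1-\frac{k_a}{a(\tilde\mu)}\right).
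\end{equation}
In this finite product $a(\tilde\mu)\leq a(\mu)<0$.

\begin{lemma}\label{tri}
Let $y\in C$. If $\eta\neq\mu$ and $e^\eta$ occurs in $E_\mu$, then
$|\eta-y|<|\mu-y|$.
\end{lemma}

{\em Proof.} Write $\mu=w\mu_0$ with $\mu_0\in\overline C$ and $w\in
W_{\rm aff}$ of least length. By (\ref{rec}), $\eta=v\mu_0$ for some $v\leq
w$ in the Bruhat order. Join $v$ to $w$ by steps $v'<s_av'$ with $a>0$. At
such a step $a$ is positive on $v'C$, so the point $\eta'=v'\mu_0$ has
$a(\eta')\geq0$. Also
$$
|s_a\eta'-y|^2-|\eta'-y|^2=a(\eta')\,a(y)\,|\alpha_a|^2 .
$$
Hence the distance to $y$ increases strictly at every step that moves the
point. \eop

\begin{definition}
Nonzero polynomials $(p,q)$ form a dimension pair with constant $b$ if
$\ell_q(f)=b\cdot(p(\partial)f)(0)$ for all $f$.
\end{definition}

For such a pair with $b\neq 0$, any $f$ satisfying $D_\xi f=(\lambda,\xi)f$
for all $\xi$ has
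\begin{equation}\label{dim}
(p(\partial)f)(0)=f(0)\,q(\lambda)/b .
\end{equation}
This applies to $E_\eta$ with $\lambda=\tilde\eta$, and to Opdam's
non-polynomial eigenfunctions.

\begin{proposition}\label{near}
Let $(p,q)$ be a dimension pair with constant $b$, and let $y\in C$. Among
the weights at which $p$ does not vanish, let $\mu$ be one nearest to $y$.
Then
$$
b=E_\mu(0)\,q(\tilde\mu)/p(\mu).
$$
\end{proposition}

{\em Proof.} We have $\ell_q(E_\mu)=q(\tilde\mu)E_\mu(0)$ and
$(p(\partial)e^\eta)(0)=p(\eta)$. By Lemma \ref{tri}, $p$ vanishes at every
exponent of $E_\mu$ except $\mu$. So $(p(\partial)E_\mu)(0)=p(\mu)$. \eop

\section{Alternating Polynomials for Affine Parabolic Subgroups}

Let $J$ be a proper subset of $\{0,1,\ldots,r\}$. The $s_i$ with $i\in J$
generate a finite group $W_J$, which fixes a point $z\in\overline C$. Let
$\epsilon$ be a linear character of $W_J$. The case $0\notin J$,
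$\epsilon={\rm sgn}$, is the one corresponding to \cite{D3} and \cite{FMN}.

\begin{definition}
Let $\Phi=\{a>0:\ s_a\in W_J,\ \epsilon(s_a)=-1\}$, and put
$$
\calA=\frac1{\#W_J}\sum_{w\in W_J}\epsilon(w)w,\qquad
\delta=\prod_{a\in\Phi}(e^{\alpha_a/2}-e^{-\alpha_a/2}),\qquad
\pi=\prod_{a\in\Phi}(\alpha_a,x),
$$
$$
p_\Phi=\prod_{a\in\Phi}a,\qquad q_\Phi=\prod_{a\in\Phi}(a+k_a).
$$
\end{definition}

The vectors $\alpha_a$, $a\in\Phi$, form a positive system of a root
subsystem. Let $W_\Phi$ be its Weyl group and $\rho_\Phi$ its half-sum. By
Weyl's denominator formula,
$$
\beta:=\Big(\prod_{a\in\Phi}\partial_{\alpha_a^\vee}\Big)\pi
=\#W_\Phi\prod_{a\in\Phi}(\rho_\Phi,\alpha_a^\vee).
$$

\begin{theorem}\label{A}
Choose $y\in C$. Among the weights at which no $a\in\Phi$ vanishes, let
$\mu$ be one nearest to $y$, and put
\begin{equation}\label{bJ}
b_\Phi(k)=\prod_{a>0,\ a(\mu)<0}\frac{a(\tilde\mu)-k_a}{a(\tilde\mu)}\
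\prod_{a\in\Phi}\frac{a(\tilde\mu)+k_a}{a(\mu)} .
\end{equation}
Then $b_\Phi(k)$ is a polynomial in the parameters, is positive for
$k\geq0$, and does not depend on $y$ or $\mu$. The pair $(p_\Phi,q_\Phi)$ is
a dimension pair with this constant, and for every $f$
$$
\frac{\calA f}{\delta}(0)=\frac{(q_\Phi(D)f)(0)}{\beta\,b_\Phi(k)} .
$$
In particular, for every $\eta\in P$,
$$
\frac{\calA E_\eta}{\delta}(0)=\frac1{\beta\,b_\Phi(k)}
\prod_{a>0,\ a(\eta)<0}\frac{a(\tilde\eta)-k_a}{a(\tilde\eta)}\
\prod_{a\in\Phi}(a(\tilde\eta)+k_a).
$$
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{skew}
$\ell_{q_\Phi}(f)=\ell_{q_\Phi}(\calA f)$.
\end{lemma}

{\em Proof.} For $i\in J$, the reflection $s_i$ permutes
$\Phi\setminus\{a_i\}$ and preserves the numbers $k_a$. If
$\epsilon(s_i)=1$, then $q_\Phi$ is $s_i$-invariant and
$\sigma_iq_\Phi=q_\Phi$. Otherwise $q_\Phi=(a_i+k_i)g$ with $g$ invariant.
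Then $\nabla_iq_\Phi=2g$ and $\sigma_iq_\Phi=-q_\Phi$. By Lemma \ref{hecke},
$\ell_{q_\Phi}(wf)=\epsilon(w)\ell_{q_\Phi}(f)$ for $w\in W_J$. \eop

\begin{lemma}\label{div}
The quotient $\calA f/\delta$ is analytic near $0$.
\end{lemma}

{\em Proof.} Each $a\in\Phi$ vanishes at $z$, so $s_a$ acts on functions as
$e^zs_{\alpha_a}e^{-z}$. Thus $e^{-z}\calA f$ is odd under $s_{\alpha_a}$
and vanishes where $(\alpha_a,x)=0$. These hyperplanes are distinct, so
$\pi$ divides $\calA f$. Finally $\delta/\pi$ is analytic near $0$, with
value $1$ there. \eop

{\em Proof of Theorem \ref{A}.} By the lemmas and (\ref{top}),
$$
\ell_{q_\Phi}(f)=\frac{\calA f}{\delta}(0)\cdot
\Big(\prod_{a\in\Phi}T_{\alpha_a^\vee}\Big)\pi .
$$
The last factor is a polynomial in $k$ and a positive multiple of
$[\pi,\pi]_k$. Write it as $\beta b(k)$. At $k=0$ the identity reads
$(p_\Phi(\partial)f)(0)=\beta\cdot(\calA f/\delta)(0)$. Hence
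$(p_\Phi,q_\Phi)$ is a dimension pair with constant $b(k)$. Proposition
\ref{near} and (\ref{eval}) show that $b(k)=b_\Phi(k)$. The last formula is
the case $f=E_\eta$. \eop

When $0\notin J$ one can take $y$ close to $0$. Then $\mu$ is a shortest
weight off the walls of $\Phi$, with ties broken by maximizing $(\mu,y)$.

As an example take $F_4$, with positive roots $e_i\pm e_j$ ($i<j$) of
parameter $k$, and $e_i$, $\frac12(1,\pm1,\pm1,\pm1)$ of parameter $k'$. Let
$W_J$ be the subgroup of type $B_3$ acting on the last three coordinates,
and let $\epsilon={\rm sgn}$. Then
$$
\mu=\tfrac12(1,5,3,1),\qquad \tilde\mu=\mu+k(0,3,2,1)+\tfrac12k'(1,5,1,1),
$$
and after cancellation (\ref{bJ}) becomes
$$
(1+3k)(1+4k+2k')(1+2k+4k')
\prod_{j=1,3,5}\Big(1+\frac{6(k+k')}j\Big)
\prod_{j=1,2,3}\Big(1+\frac{4(k+k')}j\Big).
$$
For $k'=0$ this is a constant for $D_4$. It is proportional to the
eigenvalue product $\Lambda(5,3,1,0)$ of \cite{D3}, Section 5, with four
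variables and $k_1=0$.

\section{Polynomials Attached to Nilpotent Orbits}

In this section $R$ is reduced and all $k_\alpha$ equal $k$, so that
$\rho_k=k\rho$. Let $\g$ be the simple Lie algebra with Cartan subalgebra
$V\otimes\C$ and roots $(\cdot,\alpha^\vee)$. Let $G$ be its adjoint group,
$\n$ the sum of the positive root spaces, and $N=\dim\n$. Fix basic
invariants $\chi_1,\ldots,\chi_r$ of $\g$, of degrees $d_i$. Then $\sum
d_i=N+r$.

We use equivariant Borel-Moore homology with rational coefficients
\cite{AF}. A stable subvariety $Y$ of a representation $E$ of a torus has a
class $[Y]$, which is a homogeneous polynomial of degree $\codim Y$ on the
Lie algebra of the torus. For linear $Y$ it is the product of the weights of
$E/Y$. Enlarging $E$ multiplies $[Y]$ by the new weights. The class is
unchanged by pulling back along a linear surjection, or by a proper
intersection with a stable hyperplane which then serves as the ambient
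space. It is positive at points where all the weights of $E$ are positive.

Fix a nilpotent orbit $\calO\subset\g$ and put $d=N-\frac12\dim\calO$. An
orbital variety $X$ is the closure of an irreducible component of
$\calO\cap\n$. It has codimension $d$ in $\n$. Let $q_X(\lambda)$ be its
class in $\n$ for the Cartan subgroup together with scaling, so that a root
space has weight $(\lambda,\alpha^\vee)+k$. Let $p_X$ be the value of $q_X$
at $k=0$. These are the extended Joseph polynomial \cite{DZ} and the Joseph
polynomial \cite{J}. For fixed $\calO$ the $p_X$ span an irreducible
$W$-module $\tau_\calO$, the Springer representation of $\calO$ with trivial
local system. It occurs once in degree $d$ and in no lower degree (\cite{J},
\cite{H}, \cite{BM}). So the numbers $(p_X(\partial)f)(0)$ determine the
first Taylor term of the $\tau_\calO$-component of $f$.

\begin{definition}
For rational $0<\nu<1$ let $\cc_\nu$ be the space of $c\in\C^r$ with $c_i=0$
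whenever $d_i\nu\notin\Z$. Let $\cc_\nu(\calO)$ consist of those
$c\in\cc_\nu$ for which some $\gamma\in\calO+t\g[[t]]$ satisfies
$$
\chi_i(\gamma)=c_i\,t^{d_i\nu},\qquad 1\leq i\leq r .
$$
Let $m_\calO(\nu)=\dim\cc_\nu-\dim\cc_\nu(\calO)$.
\end{definition}

Only the finitely many slopes $\nu=j/d_i$ can have $m_\calO(\nu)\neq0$.

\begin{theorem}\label{B}
For every nilpotent orbit $\calO$, the sets $\cc_\nu(\calO)$ are closed and
$\sum_\nu m_\calO(\nu)=d$. Put
$$
b_\calO(k)=\prod_{0<\nu<1}\Big(1+\frac k\nu\Big)^{m_\calO(\nu)} .
$$
Then for every orbital variety $X$ of $\calO$, every $k\in\C$ and every $f$,
$$
(q_X(D)f)(0)=b_\calO(k)\,(p_X(\partial)f)(0).
$$
In particular, for $k\geq0$ and $\eta\in P$,
$$
(p_X(\partial)E_\eta)(0)=E_\eta(0)\,q_X(\tilde\eta)/b_\calO(k).
$$
\end{theorem}

The proof occupies the rest of the section. We first identify the constant
with the class of a variety $Z$ of characteristic polynomials, and then
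factor this class.

Fix an integer $M\geq N$. Let $A$ be the vector space with coordinates
$c_{ij}$, for $1\leq i\leq r$ and $1\leq j\leq d_iM$. Thus $\dim A=M(N+r)$.
For $\gamma\in\g[[t]]$ with $\gamma(0)$ nilpotent, let $\chi(\gamma)\in A$
list the coefficients of $t^j$ in $\chi_i(\gamma)$. Put
$$
U=\n+t\g[[t]],\qquad \hat X=X+t\g[[t]],\qquad
Z=\overline{\chi(\calO+t\g[[t]])}=\overline{\chi(\hat X)} .
$$
The two closures agree because $\chi$ is $G$-invariant. The variety $Z$ is
irreducible.

The map $\chi$ involves only finitely many Taylor coefficients of $\gamma$.
We always work modulo a sufficiently deep lattice, so that $U$ is
finite-dimensional. Codimensions and classes do not depend on the lattice.

Let $\mathbb{T}$ be the product of the Cartan subgroup, scaling, and
rotation of $t$. Its weight on $t^j$ times a root space is
$(\lambda,\alpha^\vee)+ju+k$. For $u=1$ this is $a(\lambda)+k$, where $a$ is
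an affine root. The map $\chi$ is equivariant when $A$ has weight $d_ik+ju$
in the direction $c_{ij}$. So $[\hat X]=q_X$, while $[Z]$ is a homogeneous
polynomial in $k$ and $u$.

The variety $Z$ comes from the Kazhdan-Lusztig map (\cite{KL}, \cite{Y}). It
is also called the local Hitchin image, and in general it is not a linear
space \cite{BDDP}. The next lemma is a form of the flatness theorem of
Bouthier, Kazhdan and Varshavsky \cite{BKV}. We prove it by Ginzburg's
isotropy argument \cite{G}.

\begin{lemma}\label{flat}
Every fibre of $\chi:U\to A$ has codimension at least $\dim A$.
\end{lemma}

{\em Proof.} Let $U'\subset U$ consist of the polynomials of degree at most
$M$, so that $\dim U'=N+M(2N+r)$. For $\gamma\in U'$ the degree of
$\chi_i(\gamma)$ is at most $d_iM$. Hence $\Lambda:=U'\cap\chi^{-1}(0)$ is
the set of $\gamma\in U'$ that are nilpotent for all $t$.

It suffices to prove $\dim\Lambda\leq(M+1)N=\dim U'-\dim A$. Indeed, each
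component of $\chi^{-1}(0)$ is a cone and so meets $U'$. Its codimension in
$U$ is then at least $\dim A$. The other fibres follow by scaling and
semicontinuity.

Let $\calB$ be the flag variety. Identify $T^*\calB$ with the set of pairs
consisting of a Borel subalgebra and an element of its nilradical. An
element $\gamma\in\Lambda$ lies in the nilradical of a Borel subalgebra
defined over $\C(t)$. This gives a morphism $F:\mathbb{P}^1\to\calB$ with
$(F(t),\gamma(t))\in T^*\calB$ for all $t\in\C$. The pairs $(F,\gamma)$ form
a countable union of smooth irreducible varieties $\Gamma$, on each of which
$F(0)$ stays in one Schubert cell.

Choose distinct points $t_0=0,t_1,\ldots,t_{M+1}$. The form
$\omega=dt/\prod_j(t-t_j)$ has nonzero residues $\omega_j$ and vanishes to
order $M$ at infinity. A tangent vector to $\Gamma$ gives a section $\dot F$
of $F^*T\calB$, and $\langle\gamma,\dot F\rangle$ is a polynomial of degree
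at most $M$. By the residue theorem,
$$
\sum_{j=0}^{M+1}\omega_j\,\langle\gamma(t_j),\dot F(t_j)\rangle=0 .
$$
The term $j=0$ is zero, because $\gamma(0)\in\n$ is conormal to the Schubert
cell. So the Liouville form of $(T^*\calB)^{M+1}$ pulls back to zero under
$$
(F,\gamma)\mapsto(F(t_j),\omega_j\gamma(t_j))_{1\leq j\leq M+1}.
$$
The image of $\Gamma$ is therefore isotropic, of dimension at most $(M+1)N$.
The values $\gamma(t_j)$ determine $\gamma$, and the bound on $\dim\Lambda$
follows. \eop

\begin{lemma}\label{cod}
$Z$ has codimension $d$ in $A$.
\end{lemma}

{\em Proof.} Since $\hat X\subset\chi^{-1}(Z)$ has codimension $d$, Lemma
\ref{flat} gives $\codim Z\leq d$.

For the reverse inequality let $\gamma\in\calO+t\g[[t]]$ and $e=\gamma(0)$.
The tangent space at $\gamma$ is $[\g,\gamma]+t\g[[t]]$, and the
differential of $\chi$ kills the first summand. So its image is the
truncation of $t\,\mathcal{J}(\g[[t]])$, where $\mathcal{J}$ is the Jacobian
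matrix of $(\chi_1,\ldots,\chi_r)$ at $\gamma$. Let $t^{v_1},\ldots,t^{v_r}$
be the elementary divisors of $\mathcal{J}$, with $v_i=\infty$ allowed. The
image has codimension at least $\sum\min(v_i,M)$ in $A$.

Write $\Omega_x$ for the alternating form $(x,[\cdot,\cdot])$ on $\g$
defined by the Killing form. By Kostant's identity (\cite{K}, proof of
Theorem 9), $d\chi_1\wedge\cdots\wedge d\chi_r$ at $x$ is a constant
multiple of the Hodge dual of $\Omega_x^N$. The rank of $\Omega_e$ is
$2(N-d)$, so $t^d$ divides $\Omega_\gamma^N$. Hence $t^d$ divides all maximal
minors of $\mathcal{J}$, that is, $\sum v_i\geq d$. As $M\geq d$, the
differential has corank at least $d$ everywhere. Thus $\codim Z\geq d$. \eop

The first half of the next proof is the construction of Joseph and Hotta
(\cite{J}, \cite{H}, \cite{DZ}), applied also to the affine simple root. The
components that appear are affine analogues of orbital varieties; compare
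\cite{FKV}.

\begin{lemma}\label{class}
$(p_X,q_X)$ is a dimension pair with constant $[Z](k,1)/[Z](0,1)$, for all
$k\in\C$.
\end{lemma}

{\em Proof.} By Lemmas \ref{flat} and \ref{cod}, every component of
$\chi^{-1}(Z)\subset U$ has codimension at least $d$. Let $\calM$ be the
$\Q$-span of the classes of the components of codimension exactly $d$, taken
at $u=1$. It contains $q_X$. We claim that $\sigma_i\calM\subset\calM$ for
$0\leq i\leq r$.

Let $L_i$ be the group generated by $\mathbb{T}$ and the root subgroups of
$\pm a_i$ in $G((t))$. It is reductive of semisimple rank one, with Weyl
group $\{1,s_i\}$. Let $L_i^+$ be its Borel subgroup corresponding to $a_i$.
Let $U_i\subset U$ be the hyperplane omitting the root space of $a_i$, whose
class is $a_i+k$. It is the nilradical of a parahoric subalgebra and is
stable under $L_i$. We truncate by a lattice $t^jU_i$ with $j$ large. The
set $\chi^{-1}(Z)\cap U_i$ is $L_i$-stable, and every component $Y$ of
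$\chi^{-1}(Z)$ is $L_i^+$-stable. Suppose that $Y$ has codimension $d$.

If $Y\subset U_i$, then $L_iY=Y$, because $Y$ is a component. So
$[Y]=(a_i+k)g$ with $g$ invariant under $s_i$, and $\sigma_i[Y]=-[Y]$.

If $Y\not\subset U_i$, then $Y\cap U_i$ is a cycle $\sum n_jY_j$ of
codimension $d$ in $U_i$, and its class in $U_i$ is $[Y]$. Localization on
$L_i/L_i^+=\mathbb{P}^1$ shows that $\nabla_i$ of the class of $Y_j$ in
$U_i$ is, up to sign, the push-forward of $L_i\times_{L_i^+}Y_j$ to $U_i$.
This is zero if $L_iY_j=Y_j$. Otherwise it is an integer multiple of the
class of $L_iY_j$, which has codimension $d$ in $U$ and lies in
$\chi^{-1}(Z)$. Multiplication by $a_i+k$ turns classes in $U_i$ into
classes in $U$. So $(a_i+k)\nabla_i[Y]\in\calM$, and the claim follows.

Next we use Kostant's section \cite{K}. Let $e_0\in\n$ be the sum of simple
root vectors, and let $f_0$ be the opposite element of the principal
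$\mathfrak{sl}_2$-triple. The map $(\chi_i):e_0+\g^{f_0}\to\C^r$ is an
isomorphism. Applying its inverse to the polynomials $\sum_jc_{ij}t^j$ gives
a map $\iota:A\to U$ with $\chi\circ\iota={\rm id}$. It is equivariant for
the two-dimensional subtorus $\lambda=-k\rho$, which fixes $e_0$. For $Y$ as
above, $\iota^*[Y]$ has degree $d$ and is supported on
$\iota^{-1}(Y)\subset Z$. Since $Z$ is irreducible of codimension $d$, it is
a rational multiple of $[Z]$. Therefore
$$
q(-k\rho)\in\Q\cdot[Z](k,1)\qquad\mbox{for all }q\in\calM .
$$

Let $\mu\in Q$. Then $e^\mu=w1$ for some $w\in W_{\rm aff}$. By Lemma
\ref{hecke} and the claim, there is $q\in\calM$ with
$$
\ell_{q_X}(e^\mu)=\ell_q(1)=q(-k\rho)=c_\mu\,[Z](k,1),
$$
where $c_\mu$ does not depend on $k$. At $k=0$ the left side is $p_X(\mu)$,
and $[Z](0,1)>0$. So $c_\mu=p_X(\mu)/[Z](0,1)$. This proves the required
identity for $f=e^\mu$, $\mu\in Q$. These functions span the Taylor
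polynomials of each degree, so it holds for all $f$. \eop

To factor $[Z]$ we show that the normalization of $Z$ has the rational
homology of a vector space. Similar arguments are used for the bases of
Lagrangian fibrations \cite{HM}. The link between rational smoothness and
product formulas for classes is due to Brion \cite{Br}.

\begin{lemma}\label{smooth}
$Z=\chi(\calO+t\g[[t]])$. Moreover, $[Z]$ divides $[Z']$ for every
irreducible torus-stable subvariety $Z'\subset Z$.
\end{lemma}

{\em Proof.} Let $n=\dim Z$, and let $\tilde Z$ be the normalization of $Z$.
The torus action lifts to it. Rotation of $t$ makes $\C[\tilde Z]$ a
non-negatively graded domain whose part of degree zero is $\C$. So $\tilde
Z$ is a cone, and its vertex $z_0$ is the only point over $0$.

Choose a smooth point $e$ of $X$ lying in $\calO$. As a constant series it
is a smooth point of $\hat X$, and $\chi(e)=0$. By Lemmas \ref{flat} and
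\ref{cod},
$$
\dim(\hat X\cap\chi^{-1}(0))\leq\dim U-\dim A=\dim\hat X-n .
$$
Cut $\hat X$ by $\dim\hat X-n$ general hyperplanes through $e$, and shrink.
This gives a smooth irreducible variety $\Sigma\subset\calO+t\g[[t]]$ of
dimension $n$, on which $e$ is an isolated zero of $\chi$. The map
$\Sigma\to Z$ is dominant, so it lifts to $\tilde Z$.

A normal variety is analytically irreducible at each point. Hence the lift
restricts to a finite branched covering $\Sigma_0\to Z_0$ between
neighbourhoods of $e$ and $z_0$, with $e$ the only point over $z_0$. In
particular $\chi(\calO+t\g[[t]])$ contains a neighbourhood of $0$ in $Z$. It
is stable under rotation of $t$, which contracts $Z$ to $0$. So it is all of
$Z$.

As $Z_0$ is normal, summation over fibres with multiplicities defines a
transfer map for the covering. Its composite with pull-back is
multiplication by the degree. Thus $H^*(Z_0,Z_0\setminus z_0;\Q)$ embeds in
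$H^*(\Sigma_0,\Sigma_0\setminus e;\Q)$, which is $\Q$ in degree $2n$ and
zero otherwise. Since $\tilde Z$ is a cone, its rational Borel-Moore
homology is therefore spanned by the fundamental class. The spectral
sequence of the Borel construction then has a single row. So the equivariant
Borel-Moore homology of $\tilde Z$ is the free $\Q[k,u]$-module generated by
the fundamental class.

Take a component of the preimage of $Z'$ in $\tilde Z$ that maps onto $Z'$.
Its class is a polynomial multiple of the fundamental class. Pushing forward
to $A$ shows that $[Z]$ divides $[Z']$. \eop

{\em Proof of Theorem \ref{B}.} For rational $\nu>0$ let $A_\nu\subset A$ be
spanned by the coordinate directions with $j=d_i\nu$. These are the
directions whose weights are multiples of $k+\nu u$. Let $r_\nu=\dim A_\nu$,
and let $m(\nu)$ be the codimension of $Z\cap A_\nu$ in $A_\nu$. Let
$o(\nu)$ be the multiplicity of $k+\nu u$ in $[Z]$. Lemma \ref{smooth} with
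$Z'=\{0\}$ shows that $[Z]$ divides the product of the weights of $A$. Hence
$$
[Z]={\rm const}\cdot\prod_\nu(k+\nu u)^{o(\nu)},\qquad\sum_\nu o(\nu)=d .
$$
We show that $o(\nu)=m(\nu)$.

Let $Z'$ be a component of $Z\cap A_\nu$ of largest dimension. Its class in
$A_\nu$ is a positive multiple of $(k+\nu u)^{m(\nu)}$. Its class in $A$ is
this times the weights of $A/A_\nu$, which are prime to $k+\nu u$. By Lemma
\ref{smooth}, $o(\nu)\leq m(\nu)$.

For the other inequality choose $r_\nu-m(\nu)$ weighted homogeneous
polynomials on $A_\nu$ whose only common zero on $Z\cap A_\nu$ is $0$. They
are eigenfunctions of the whole torus, because the weights of $A_\nu$ are
proportional. Together with the coordinates outside $A_\nu$ they give an
equivariant map $\varphi:Z\to A'$ to a vector space, with
$\varphi^{-1}(0)=\{0\}$. This map is graded, hence finite. Localization at
the origin gives
$$
\frac{[Z]}{\prod(\mbox{weights of }A)}
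=\deg\varphi\cdot\frac{[\varphi(Z)]}{\prod(\mbox{weights of }A')} .
$$
Exactly $r_\nu-m(\nu)$ weights of $A'$ are multiples of $k+\nu u$. Comparing
orders, $o(\nu)-r_\nu\geq m(\nu)-r_\nu$. Thus $o(\nu)=m(\nu)$.

It remains to identify $m(\nu)$. The variety $Z$ contains $\chi(t\g[[t]])$.
By Kostant's section, this contains every point with $c_{ij}=0$ for all
$j<d_i$. So $m(\nu)=0$ for $\nu\geq1$.

For $\nu<1$ identify $A_\nu$ with $\cc_\nu$. Clearly
$\cc_\nu(\calO)\subset Z\cap A_\nu$. When $M$ is increased, the new $Z$ lies
in the preimage of the old one. Both are irreducible of codimension $d$, so
they are equal. Hence $Z\cap A_\nu$ does not depend on $M$. Fix $e\in\calO$
and let $c\in Z\cap A_\nu$. By Lemma \ref{smooth} and $G$-invariance, the
equations $\chi_i(e+t\gamma')=c_it^{d_i\nu}$ have a solution
$\gamma'\in\g[[t]]$ modulo every power of $t$. By Greenberg's theorem
\cite{Gr}, a polynomial system over $\C[[t]]$ with this property has an
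exact solution.

Thus $\cc_\nu(\calO)=Z\cap A_\nu$ and $m(\nu)=m_\calO(\nu)$. Lemma
\ref{class} and (\ref{dim}) complete the proof. \eop

\begin{corollary}
If $\calO'\subset\overline\calO$, then $b_\calO$ divides $b_{\calO'}$. If
$\calO$ is the Richardson orbit of the parabolic subalgebra defined by
$J\subset\{1,\ldots,r\}$, then $m_\calO(\nu)$ is the order at $k=-\nu$ of
the product {\rm(\ref{bJ})} with $\epsilon={\rm sgn}$.
\end{corollary}

{\em Proof.} The variety $Z$ of $\calO'$ lies in that of $\calO$, which
gives the first statement. For the second, the nilradical of the parabolic
subalgebra is an orbital variety $X$ of $\calO$, with $q_X=q_\Phi$. Compare
Theorems \ref{A} and \ref{B}. \eop

\section{Norms and Integrals}

The constants of Sections 3 and 4 also evaluate integrals. Let
$$
dm_k=\prod_{\alpha\in R_+}|(\alpha,x)|^{2k_\alpha}\,e^{-|x|^2/2}\,dx .
$$

\begin{corollary}
Let $p=\pi$ and $b=b_\Phi$ in the setting of Section 3. Alternatively, let
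$p$ be a real combination of the Joseph polynomials of $\calO$, and
$b=b_\calO$, in the setting of Section 4. Then $[p,p']_k=b(k)[p,p']_0$ for
every polynomial $p'$, and for $k\geq0$
$$
\int_Vp^2\,dm_k=b(k)\,[p,p]_0\int_Vdm_k .
$$
\end{corollary}

{\em Proof.} For homogeneous $p'$ of the same degree as $p$, the first
identity follows from (\ref{top}) and Theorem \ref{A} or \ref{B}. For other
degrees both sides are zero. Let $\Delta_k$ be the Dunkl Laplacian. By
\cite{D2},
$$
[p,p]_k\int_Vdm_k=\int_V(e^{-\Delta_k/2}p)^2\,dm_k .
$$
Now $\Delta_k$ commutes with $W$, and the symmetry type of $p$ (under
$W_\Phi$ or $W$, respectively) does not occur in lower degree. So
$\Delta_kp=0$. \eop

At $k=-\nu$ the quotient of the polynomial ring by the radical of
$[\cdot,\cdot]_k$ is the simple spherical module $L_\nu$ of the rational
Cherednik algebra. The corollary shows that the lowest copy of $\tau_\calO$
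lies exactly in step $m_\calO(\nu)$ of the Jantzen filtration. In particular
it survives in $L_\nu$ if and only if $\cc_\nu(\calO)=\cc_\nu$.

There is a related theorem of Jakob and Yun \cite{JY}, for slopes whose
denominator is an elliptic regular number. They show that $\tau_\calO$
occurs in $L_\nu$ exactly when $\overline\calO+t\g[[t]]$ contains a regular
semisimple homogeneous element of slope $\nu$. The corresponding orbits are
determined for regular denominators in \cite{JY} and by Kamgarpour and
Whitbread \cite{KW}. Theorem \ref{B} applies to all slopes, and it gives the
orders of vanishing.

In the following three examples $Z$ is a coordinate subspace.

For $\calO=\{0\}$, the variety $Z$ is given by $c_{ij}=0$ for $j<d_i$. So
$$
b_\calO(k)=\prod_{i=1}^r\ \prod_{j=1}^{d_i-1}\Big(1+\frac{d_ik}j\Big),
$$
which is Opdam's product \cite{O1}. The proof above did not use it.

For $\mathfrak{sl}_n$ and blocks $m_1,\ldots,m_t$ with sum $n$, the
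Richardson orbit has the transposed partition $m'$ as its Jordan type. Let
$e$ be in Jordan form, and consider a principal minor of $e+t\gamma'$. A
term with $j$ factors from $t\gamma'$ covers its indices by $j$ segments of
Jordan blocks. So it can occur only if the size of the minor is at most
$m_1'+\cdots+m_j'$. This forces $\sum_j(n-m_1'-\cdots-m_j')=d$ coordinates
to vanish on $Z$. By Lemma \ref{cod} these equations define $Z$. Hence
$$
b_\calO(k)=\prod_{j\geq1}\ \prod_{m_1'+\cdots+m_j'<i\leq n}
\Big(1+\frac{ik}j\Big)=\frac{(nk+1)_\kappa}{\kappa!},
$$
where $(nk+1)_\kappa=\prod_i\prod_{j\leq\kappa_i}((n-i+1)k+j)$ and
$\kappa!=\prod_i\kappa_i!$. Here $\beta=\kappa!\prod m_s!$, so $\beta
b_\calO(k)$ is Dunkl's constant (\ref{dunkl}).

For $E_8$ let $J$ be of type $A_4+A_3$, so that $d=16$. Let $X$ be the
corresponding nilradical. The omitted node has coefficient $5$ in the
highest root. Let $x$ be $\frac16$ of its fundamental weight. Every affine
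root occurring in $\hat X$ is at least $\frac16$ at $x$. Conjugating by
$t^x$ shows that $\chi_i(\gamma)$ has order at least $d_i/6$ for
$\gamma\in\hat X$. These are exactly $16$ conditions, and therefore
$$
b_\calO(k)=\prod_{e\in\{8,12,14,18,20,24,30\}}\ \prod_{1\leq j<e/6}
\Big(1+\frac{ek}j\Big).
$$

For symmetry types outside the two families we can prove less.

\begin{proposition}
Let $R$ and $k\geq 0$ be arbitrary. Suppose that an irreducible $W$-module
$\tau$ occurs exactly once among the polynomials of degree at most $d$,
namely in degree $d$. Let $p\neq0$ belong to this copy. The operators
$\sigma_1,\ldots,\sigma_r$ define an action of $W$; let $q$ be the
$\tau$-component of $p$ for this action. Then $(p,q)$ is a dimension pair,
and its constant is given by Proposition \ref{near}.
\end{proposition}

{\em Proof.} The map $q\mapsto\ell_q$ is injective, because
$\ell_q(E_\eta)=q(\tilde\eta)E_\eta(0)$ and the points $\tilde\eta$ are
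Zariski dense. So Lemma \ref{hecke} shows that the $\sigma_i$ define an
action of $W$. It agrees with the usual action up to terms of lower degree,
and these have no $\tau$-component. Hence $q\neq0$, and $p\mapsto q$ is
equivariant. Thus $p\mapsto\ell_q$ and $p\mapsto(p(\partial)\,\cdot\,)(0)$
are equivariant maps from $\tau$ to the functionals on Taylor polynomials of
degree $d$. That space contains $\tau$ once, so the two maps are
proportional. \eop

This proposition does not display the constant in factored form. A formula
for its exponents, for the representations not reached in Sections 3 and 4,
remains to be found. Theorem \ref{B} is proved only for equal parameters.
For orbits that are not Richardson it gives the exponents as codimensions,
and a combinatorial rule for them would be useful. We have not treated the
analogues for Macdonald polynomials.

\begin{thebibliography}{BDDP}

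\bibitem[AF]{AF} Anderson, D. and Fulton, W.: Equivariant Cohomology in
Algebraic Geometry; Cambridge University Press, 2024.

\bibitem[BDDP]{BDDP} Balasubramanian, A., Distler, J., Donagi, R. and
Perez-Pardavila, C.: The Hitchin image in type-D; arXiv:2310.05880.

\bibitem[BM]{BM} Borho, W. and MacPherson, R.: Repr\'esentations des groupes
de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes; C. R.
Acad. Sci. Paris 292 (1981), 707-710.

\bibitem[BKV]{BKV} Bouthier, A., Kazhdan, D. and Varshavsky, Y.: Perverse
sheaves on infinite-dimensional stacks, and affine Springer theory; Adv.
Math. 408 (2022); arXiv:2003.01428.

\bibitem[Br]{Br} Brion, M.: Rational smoothness and fixed points of torus
actions; Transform. Groups 4 (1999), 127-156.

\bibitem[C1]{C1} Cherednik, I.: A unification of Knizhnik-Zamolodchikov and
Dunkl operators via affine Hecke algebras; Invent. Math. 106 (1991), 411-432.

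\bibitem[C2]{C2} Cherednik, I.: Intertwining operators of double affine
Hecke algebras; Selecta Math. 3 (1997), 459-495.

\bibitem[DZ]{DZ} Di Francesco, P. and Zinn-Justin, P.: From orbital
varieties to alternating sign matrices; arXiv:math-ph/0512047.

\bibitem[D1]{D1} Dunkl, C. F.: Differential-difference operators associated
to reflection groups; Trans. Amer. Math. Soc. 311 (1989), 167-183.

\bibitem[D2]{D2} Dunkl, C. F.: Integral kernels with reflection group
invariance; Canad. J. Math. 43 (1991), 1213-1227.

\bibitem[D3]{D3} Dunkl, C. F.: Orthogonal polynomials of types $A$ and $B$
and related Calogero models; Comm. Math. Phys. 197 (1998), 451-487.

\bibitem[DH]{DH} Dunkl, C. F. and Hanlon, P.: Integrals of polynomials
associated with tableaux and the Garsia-Haiman conjecture; Math. Z. 228
(1998), 537-567.

\bibitem[E]{E} Etingof, P.: A uniform proof of the Macdonald-Mehta-Opdam
identity for finite Coxeter groups; arXiv:0903.5084.

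\bibitem[FKV]{FKV} Finkelberg, M., Kazhdan, D. and Varshavsky, Y.: Lusztig
conjectures on S-cells in affine Weyl groups; arXiv:2006.00451.

\bibitem[FMN]{FMN} Forrester, P. J., McAnally, D. S. and Nikoyalevsky, Y.:
On the evaluation formula for Jack polynomials with prescribed symmetry;
arXiv:math/0107126.

\bibitem[G]{G} Ginzburg, V.: The global nilpotent variety is Lagrangian;
Duke Math. J. 109 (2001), 511-519.

\bibitem[Gr]{Gr} Greenberg, M. J.: Rational points in Henselian discrete
valuation rings; Publ. Math. IHES 31 (1966), 59-64.

\bibitem[H]{H} Hotta, R.: On Joseph's construction of Weyl group
representations; T\^ohoku Math. J. 36 (1984), 49-74.

\bibitem[HM]{HM} Huybrechts, D. and Mauri, M.: Lagrangian fibrations; Milan
J. Math. 90 (2022), 459-483.

\bibitem[JY]{JY} Jakob, K. and Yun, Z.: A Deligne-Simpson problem for
irregular $G$-connections over $\mathbb{P}^1$; arXiv:2301.10967.

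\bibitem[J]{J} Joseph, A.: On the variety of a highest weight module; J.
Algebra 88 (1984), 238-278.

\bibitem[KW]{KW} Kamgarpour, M. and Whitbread, B.: Counting points on braid
varieties and the Deligne-Simpson problem; arXiv:2603.20499.

\bibitem[KL]{KL} Kazhdan, D. and Lusztig, G.: Fixed point varieties on
affine flag manifolds; Israel J. Math. 62 (1988), 129-168.

\bibitem[K]{K} Kostant, B.: Lie group representations on polynomial rings;
Amer. J. Math. 85 (1963), 327-404.

\bibitem[O1]{O1} Opdam, E. M.: Some applications of hypergeometric shift
operators; Invent. Math. 98 (1989), 1-18.

\bibitem[O2]{O2} Opdam, E. M.: Harmonic analysis for certain representations
of graded Hecke algebras; Acta Math. 175 (1995), 75-121.

\bibitem[Sa]{Sa} Sahi, S.: A new formula for weight multiplicities and
characters; Duke Math. J. 101 (2000), 77-84.

\bibitem[Sc]{Sc} Schl\"osser, P.: Intermediate Macdonald polynomials and
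their vector versions; arXiv:2310.17362.

\bibitem[Y]{Y} Yun, Z.: Minimal reduction type and the Kazhdan-Lusztig map;
Indag. Math. 32 (2021), 1240-1274.

\end{thebibliography}
\end{document}
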